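# Dark energy and dark matter unification from dynamical space time: A no-go result for structure formation and its resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical Space-time Cosmology (DSC) unifies the dark sector through a vector Lagrange multiplier and fits the low-redshift expansion data. Here the theory is analysed away from homogeneity, for arbitrary potentials. First we show that every solution with a timelike scalar gradient has a geodesic foliation of constant mean curvature, and that the initial value problem fails for arbitrarily small spherical inhomogeneities. Then we reduce the linear scalar perturbations to one equation, which has sound speed squared $-1/3$ and is not sourced by the matter density. Baryons have no growing mode, and the gravitational potential obeys a sharp inequality that is incompatible with weak lensing for any initial conditions. We also give a remedy. One metric-independent term in the action preserves every homogeneous solution and turns the dark sector into a perfect fluid with zero sound speed, which clusters. Finally, an exact nucleosynthesis sum rule tightens the constraint on the constant-potential model from $\xi=0.183^{+0.143}_{-0.125}$ to $|\xi|<10^{-8}$.

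## 1 Introduction

The nature of dark energy and dark matter is still unknown. The $\Lambda$CDM model describes them as two unrelated components, and it explains neither the size of the cosmological constant nor why the two densities are comparable today. This motivates models in which they have a common origin. Such a model must reproduce the expansion of the Universe, and it must also allow structure to form.

Unified models have been obtained from k-essence [1], from Two Measures Theories [2], from constrained or mimetic scalars [3, 4] and recently from transverse diffeomorphism invariance [5]. Gao, Kunz, Liddle and Parkinson [6] proposed a non-Lagrangian scalar whose kinetic term acts as dark matter, and argued that it has zero sound speed. Fabris, Daouda and Piattella [7] noticed that the conservation law of such a scalar contains extra constraints, which forbid linear scalar perturbations when no other matter is present.

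Benisty and Guendelman [8] (see also [9, 10]) imposed the conservation law of [6] with a vector multiplier, obtaining Dynamical Space-time Cosmology (DSC). The multiplier gravitates, so the perturbative conclusions of [6, 7] do not carry over. Anagnostopoulos, Benisty, Basilakos and Guendelman [11] fitted four DSC models to $H(z)$, supernova and quasar data. They concluded that DSC is a viable alternative to $\Lambda$CDM, with a deviation of about $1.5\sigma$ for constant potentials, and they left the perturbations for general potentials as an open problem. A running extension was later fitted in [12]. To our knowledge, all tests of DSC concern the homogeneous expansion.

In this paper we solve the problem left open in [11]. We find that no choice of potentials makes DSC viable. We then construct a theory with exactly the same homogeneous solutions in which structure does form.

The plan is as follows. In Sec. 2 we reduce the full field equations and study spherical solutions. In Sec. 3 we treat the linear perturbations. In Sec. 4 we introduce the modified action. Sec. 5 compares both theories with observations, and Sec. 6 contains our conclusions. Nucleosynthesis is discussed in the Appendix.

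## 2 Dynamical Space-time Cosmology

We use the signature $(-,+,+,+)$, set $8\pi G=1$ and write $X=-\frac12\phi_{,\mu}\phi^{,\mu}$. The action is

$$
\mathcal S=\int\sqrt{-g}\left[\tfrac12R+\chi_{\mu;\nu}T^{\mu\nu}_{(\phi)}+P(X,\phi)\right]d^4x+\mathcal S_m,
\qquad
T^{\mu\nu}_{(\phi)}=-\tfrac12\phi^{,\mu}\phi^{,\nu}+U(\phi)g^{\mu\nu}. \tag{2.1}
$$

The homogeneous equations of [8, 11] correspond to $P=-X-V(\phi)$. We keep $P$ arbitrary, so nothing depends on the sign of the kinetic term. Ordinary matter, described by $\mathcal S_m$, couples only to the metric. Subscripts $X$ and $\phi$ denote derivatives. All fields are smooth, and $X>0$, as in the cosmological solutions of [11].

### 2.1 Equations of motion

Let $\lambda=\chi^\mu\phi_{,\mu}$. Since $\chi_{\mu;\nu}\phi^{,\mu}\phi^{,\nu}=\phi^{,\mu}\lambda_{,\mu}+\chi^\mu X_{,\mu}$, the dark sector Lagrangian equals, up to a divergence,

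$$
L=P-\tfrac12\phi^{,\mu}\lambda_{,\mu}-\tfrac12\chi^\mu X_{,\mu}-U_\phi\lambda. \tag{2.2}
$$

Variation of $\chi^\mu$ gives $\nabla_\mu T^{\mu\nu}_{(\phi)}=0$, that is

$$
X_{,\mu}=(\Box\phi-2U_\phi)\,\phi_{,\mu}. \tag{2.3}
$$

Variation of the metric at fixed $\chi^\mu$ gives $G_{\mu\nu}=\mathcal T_{\mu\nu}+T^m_{\mu\nu}$, where

$$
\mathcal T_{\mu\nu}=\left(P_X+\tfrac12\chi^\alpha{}_{;\alpha}\right)\phi_{,\mu}\phi_{,\nu}+\tfrac12(\phi_{,\mu}\lambda_{,\nu}+\phi_{,\nu}\lambda_{,\mu})+Lg_{\mu\nu}. \tag{2.4}
$$

When (2.3) holds, diffeomorphism invariance implies that $\nabla^\mu\mathcal T_{\mu\nu}$ equals $\phi_{,\nu}$ times the Euler–Lagrange expression for $\phi$. The scalar equation therefore follows from the Bianchi identity and the conservation of ordinary matter.

### 2.2 Inhomogeneous solution

Equation (2.3) has four components, only one of which is visible in a homogeneous universe. It implies $dX\wedge d\phi=0$, so locally $X$ is a function of $\phi$. Hence $t=\pm\int d\phi/\sqrt{2X}$ has a unit gradient, and $u_\mu=-t_{,\mu}$ is geodesic. In coordinates comoving with $u^\mu$,

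$$
ds^2=-dt^2+\gamma_{ij}(t,x)\,dx^idx^j,\qquad\phi=\phi(t). \tag{2.5}
$$

Let $K_{ij}=\frac12\dot\gamma_{ij}$, with trace $K$. Since $\Box\phi=-\ddot\phi-K\dot\phi$, the remaining component of (2.3) reads

$$
\ddot\phi+\tfrac12K\dot\phi+U_\phi=0. \tag{2.6}
$$

Every quantity here except $K$ depends only on $t$, so $K$ does too. We can therefore define $a(t)$ and $H=\dot a/a$ by

$$
K=3H(t),\qquad\sqrt{\gamma}=a^3(t)\sqrt{\gamma_0(x)}. \tag{2.7}
$$

*In any solution of DSC, however inhomogeneous, the surfaces of constant $\phi$ have geodesic normals and constant mean curvature.*

Next we evaluate the source. Write $\tau=\chi^0$ for the dynamical time and $D_i$ for the covariant derivative of $\gamma_{ij}$. Then $\lambda=\tau\dot\phi$ and $\chi^\alpha{}_{;\alpha}=\dot\tau+K\tau+D_i\chi^i$. Substitution in (2.4) gives

$$
\mathcal T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}+u_\mu q_\nu+u_\nu q_\mu,
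$$

with

$$
p=P+X\dot\tau-\tau\dot U,\qquad q_i=-X\partial_i\tau, \tag{2.8}
$$

$$
\rho=2XP_X-P+2X\dot\tau+XD_i\chi^i+\tau(\dot X+KX+\dot U). \tag{2.9}
$$

The last bracket vanishes by (2.6), but we keep it for use in Sec. 4. For homogeneous fields and $P=-X-V$ we obtain

$$
\rho=\left(\dot\tau-\tfrac12\right)\dot\phi^2+V,\qquad p=\tfrac12\dot\phi^2(\dot\tau-1)-V-\tau\dot\phi\,U_\phi. \tag{2.10}
$$

These are the expressions of [11], where $\tau$ is called $\chi_0$. On infinite flat slices we require $\chi^i$ to be bounded, since $\chi^i\propto x^i$ would add an arbitrary function of time to $\rho$.

In terms of the shear $\sigma_{ij}=K_{ij}-H\gamma_{ij}$, the Einstein equations are

$$
6H^2-\sigma_{ij}\sigma^{ij}+{}^{(3)}\!R=2\rho_{\rm tot}, \tag{2.11a}
$$

$$
D_j\sigma^j{}_i=X\partial_i\tau-q^m_i, \tag{2.11b}
$$

$$
6\ddot a/a+2\sigma_{ij}\sigma^{ij}=-(\rho_{\rm tot}+3p_{\rm tot}), \tag{2.11c}
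$$

$$
\dot\sigma^i{}_j+3H\sigma^i{}_j+{}^{(3)}\!R^i{}_j-\tfrac13{}^{(3)}\!R\,\delta^i_j=\pi^i{}_j. \tag{2.11d}
$$

Here $q^m_i$ and $\pi_{ij}$ are the energy flux and anisotropic stress of ordinary matter in the frame $u^\mu$.

Two exact consequences follow. By (2.11c), the active gravitational mass density $\rho_{\rm tot}+3p_{\rm tot}$ nowhere exceeds the homogeneous value $-6\ddot a/a$. Moreover, dust that is initially at rest in this frame stays at rest, because $u^\mu$ is geodesic. By (2.7) its density is

$$
\rho_b(t,x)=\rho_{b0}(x)\,a^{-3}(t). \tag{2.12}
$$

Thus an overdensity of any amplitude, released at rest, keeps its contrast.

We shall also need a converse, for slices $\mathbb R^3$ without ordinary matter. Suppose that $a$, $\phi$ and $\gamma_{ij}$ satisfy (2.6), (2.7) and (2.11d), and that $D_j\sigma^j{}_i$ is a gradient. Then (2.11b) defines $\tau$ up to a function of $t$. Let $p_G$ be the pressure read off from $G_{\mu\nu}$. The spatial Bianchi identity and (2.6) give

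$$
\partial_ip_G=-(\dot q_i+3Hq_i)=\partial_i(X\dot\tau-\tau\dot U)=\partial_ip. \tag{2.13}
$$

The difference $p_G-p$ therefore depends only on $t$. It is removed by the shift $\tau\to\tau+c(t)$ with $X\dot c-\dot Uc=p_G-p$. Finally, (2.11a) is solved by a choice of $D_i\chi^i$. All the field equations then hold.

### 2.3 Spherical solution

Consider a spherically symmetric solution with $\pi_{ij}=0$. By (2.7) we can use the comoving volume $v$ as the radial coordinate:

$$
\gamma=a^2(t)\left[e^{-4F}dv^2+e^{2F}d\Omega^2\right],\qquad F=F(t,v).
$$

Then $\sigma^v{}_v-\sigma^\theta{}_\theta=-3\dot F$. If $\ell$ is the proper radial distance and $Y=ae^F$ is the areal radius, then

$$
{}^{(3)}\!R^v{}_v-{}^{(3)}\!R^\theta{}_\theta=-\partial_\ell^2\ln Y-Y^{-2},\qquad\partial_\ell=a^{-1}e^{2F}\partial_v.
$$

Equation (2.11d) becomes

$$
3a^2(\ddot F+3H\dot F)+e^{4F}(F_{,vv}+2F_{,v}^2)+e^{-2F}=0. \tag{2.14}
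$$

This exact evolution equation is *elliptic* in $(t,v)$.

We use the following form of Aronszajn's unique continuation theorem [13]. Let $\mathcal L$ be a second order elliptic operator with smooth real coefficients on a connected open set. Let $f\in C^2$ satisfy $|\mathcal Lf|\le M(|f|+|\partial f|)$, with $M$ locally bounded. If $f$ vanishes on a nonempty open subset, then it vanishes identically.

Let $F$ be a smooth solution on $[t_0,t_1)\times I$, where $I$ is an open interval. Suppose that at $t_0$, on an open subinterval $J$, the shear vanishes and $\gamma$ has constant curvature. On $J$ the function $F(t_0,\cdot)$ solves the ordinary differential equation obtained by dropping the time derivatives from (2.14). Let $F_0(v)$ be its maximal continuation as a solution of that equation, defined on an interval $I_0$.

Both $F$ and $F_0$ solve (2.14). Hence $f=F-F_0$ satisfies the hypothesis above with $\mathcal L=3a^2\partial_t^2+e^{4F}\partial_v^2$. On $\{t_0\}\times J$ we have $f=\dot f=0$, and (2.14) gives $\ddot f=0$. After shrinking $J$, extend $f$ by zero to slightly earlier times over $J$, and extend the coefficients of $\mathcal L$ smoothly. The extended function is $C^2$ and vanishes on an open set. Therefore $F=F_0$ on $[t_0,t_1)\times(I\cap I_0)$.

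No endpoint of $I_0$ lies in $I$, because $F_0$ and $F_{0,v}$ would have finite limits there, contradicting maximality. Thus $F=F_0$ everywhere. The trace-free Ricci tensor of $\gamma$ then vanishes, and $\gamma$ has constant curvature. We have proved:

*A spherical solution of DSC with $\pi_{ij}=0$ that has Friedmann–Lemaître–Robertson–Walker (FLRW) data on one shell at one instant is FLRW everywhere.*

Now take any flat homogeneous solution without ordinary matter, and perturb its data at $t_0$ to

$$
\gamma=a^2\left[\frac{dr^2}{1-r^2E(r)}+r^2d\Omega^2\right],\qquad\sigma_{ij}=0,\qquad\rho=3H^2+\frac{(r^3E)_{,r}}{a^2r^2}. \tag{2.15}
$$

Here $E\not\equiv0$ is smooth, supported in a shell, and as small as we like. These data describe an ordinary compensated inhomogeneity.

The data violate no hidden constraint. Keeping the background $a(t)$ and $\phi(t)$, Eq. (2.11d) determines all the time derivatives of $\gamma$ at $t_0$. Every radial one-form is a gradient, so the converse in Sec. 2.2 supplies $\chi^\mu$ order by order. Outside the shell, $\tau$ can be taken equal to its background value and $\chi^i=O(r^{-2})$. The field equations are thus satisfied to all orders in $t-t_0$.

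Nevertheless, the result just proved shows that these data have no spherically symmetric evolution for any time interval, however short. A unique evolution would inherit the symmetry of the data. Hence *either existence or uniqueness fails for smooth data arbitrarily close to FLRW*.

## 3 Linear perturbations

### 3.1 Master equation

We perturb a flat homogeneous solution with arbitrary ordinary matter. Primes denote derivatives with respect to the conformal time $s$, and $\mathcal H=aH$. For the synchronous gauge variables $h$ and $\eta$, the scalar Einstein equations are [14, Eq. (21)]

$$
k^2\eta-\tfrac12\mathcal Hh'=-\tfrac12a^2\delta\rho_{\rm tot}, \tag{3.1a}
$$

$$
k^2\eta'=\tfrac12a^2[(\rho+p)\theta]_{\rm tot}, \tag{3.1b}
$$

$$
h''+2\mathcal Hh'-2k^2\eta=-3a^2\delta p_{\rm tot}, \tag{3.1c}
$$

$$
(h+6\eta)''+2\mathcal H(h+6\eta)'-2k^2\eta=-3a^2\Sigma. \tag{3.1d}
$$

Here $\Sigma$ is the scalar anisotropic stress, written $(\bar\rho+\bar P)\sigma$ in [14]. For $\Sigma=0$ both Newtonian gauge potentials equal

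$$
\Phi=\eta-\mathcal H\alpha,\qquad\alpha=\frac{(h+6\eta)'}{2k^2}. \tag{3.2}
$$

Take $k\ne0$, and choose the gauge with $\delta\phi=0$ and zero shift. The spatial components of the linearized Eq. (2.3) give $\delta X=0$, so this gauge is synchronous. The time component gives $\delta K=h'/2a=0$. Equation (3.1d) therefore becomes

$$
\boxed{\;\eta''+2\mathcal H\eta'-\frac{k^2}{3}\eta=-\frac12a^2\Sigma.\;} \tag{3.3}
$$

The other equations do not restrict $\eta$. The dark sector contributes $k^2X\delta\tau/a$ to $[(\rho+p)\theta]_{\rm tot}$, so (3.1b) fixes $\delta\tau$. Equation (3.1a) then fixes $D_i\chi^i$, and (3.1c) follows from the Bianchi identity as in (2.13).

The potentials enter (3.3) only through $a(s)$. *The density of ordinary matter does not source the metric*, because the multiplier cancels it. Equations (3.1a) and (3.1c) give $\delta p_{\rm tot}=-\frac13\delta\rho_{\rm tot}$, in agreement with the sound speed in (3.3),

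$$
c_s^2=-\tfrac13. \tag{3.4}
$$

This value has a simple interpretation. Mimetic matter with a term $\frac\nu2(\Box\phi)^2$ has $c_s^2=\nu/(2-3\nu)$ [4]. DSC fixes $\Box\phi$ rigidly, which corresponds to $\nu\to\infty$.

### 3.2 Growth of baryons

Pressureless baryons obey $\delta_b'=-\theta_b-\frac12h'$ and $\theta_b'=-\mathcal H\theta_b$. With $h'=0$ we find

$$
\ddot\delta_b+2H\dot\delta_b=0,\qquad\delta_b=c_1+c_2\int\frac{dt}{a^2}. \tag{3.5}
$$

This is the usual growth equation with $G_{\rm eff}=0$. It holds on every scale, with no quasi-static approximation. The integral converges at late times in a matter-dominated or accelerating universe, so there is no growing mode.

### 3.3 Gravitational potential

One might try to tune the initial conditions so that the unstable solution of (3.3) is absent. We now derive a bound that holds for all initial conditions.

Assume $\Sigma=0$ and $\dot H\le0$ on an interval $[s_1,s_2]$. Set $\kappa=k/\sqrt3$, $y=a\Phi$ and $w=a\eta'/\kappa$. By (3.2), $y=a\eta-\mathcal Hw/\kappa$. Using (3.3) and $\mathcal H^2-\mathcal H'=-a^2\dot H$, we obtain

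$$
w'=\kappa y,\qquad y'=\kappa\omega w,\qquad\omega=1-\frac{a^2\dot H}{\kappa^2}\ge1. \tag{3.6}
$$

Fix $s$ with $y(s)\ne0$. After multiplying by a constant phase and taking real parts, we may assume that the solution is real and $y(s)>0$. This preserves $|y(s)|$ and does not increase $|y(s_1)|$ or $|y(s_2)|$.

If $w(s)\ge0$, then (3.6) keeps both functions positive at later times. Integrating twice, we have for $\bar s\ge s$

$$
y(\bar s)\ge y(s)+\kappa^2\int_s^{\bar s}(\bar s-x)\,y(x)\,dx.
$$

Iteration gives $y(s_2)\ge y(s)\cosh\kappa(s_2-s)$. If $w(s)\le0$, the same argument backwards in time gives $y(s_1)\ge y(s)\cosh\kappa(s-s_1)$. Therefore

$$
\boxed{\;|a\Phi|(s)\le\max_{j=1,2}\ \frac{|a\Phi|(s_j)}{\cosh\left(k|s-s_j|/\sqrt3\right)}.\;} \tag{3.7}
$$

The bound is sharp, since equality holds when $\dot H=0$ and $w(s)=0$. Such a background exists for constant $U$ and $V=3H^2(1-\phi^2/8)$, with $\phi\propto e^{-3Ht/2}$ and $\dot\tau=2/3$.

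Anisotropic stress adds a particular solution of (3.3). By the maximum principle, the one that vanishes at $s_1$ and $s_2$ satisfies $|\eta|\le3\max(a^2|\Sigma|)/2k^2$. Its size is set by $\Sigma$, which is negligible compared with $\delta\rho$ in the late universe.

### 3.4 Other stress energy tensors

The obstruction extends to a larger class of theories. Replace the tensor in (2.1) by

$$
T^{\mu\nu}_{(\phi)}=A(X,\phi)\,\phi^{,\mu}\phi^{,\nu}+B(X,\phi)\,g^{\mu\nu},\qquad A\ne0,\quad A\ne B_X. \tag{3.8}
$$

Its conservation law is

$$
(A-B_X)X_{,\mu}=\left[\nabla_\nu(A\phi^{,\nu})+B_\phi\right]\phi_{,\mu}.
$$

Since $A\ne B_X$, the kinetic term $X$ is a function of $\phi$. Since $A\ne0$, so is $\Box\phi$. Hence (2.5) and (2.7) hold again.

The Lagrangian is now $L=P+A\phi^{,\mu}\lambda_{,\mu}+(A-B_X)\chi^\mu X_{,\mu}-B_\phi\lambda$. It contains the metric only through $X$ and $\phi^{,\mu}\lambda_{,\mu}$, so it produces no anisotropic stress in the frame $u^\mu$. These are the only two facts used to derive (2.12), (2.14), (3.3), (3.5) and (3.7), which therefore hold for the whole class (3.8).

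The running vector model of [12] has $A=-\lambda_1/2$ and $B=\lambda_2X+U$. It belongs to this class unless $\lambda_1/(\lambda_1+\lambda_2)$ is $0$ or $2$, and the fitted value of that ratio is $0.94\pm0.06$.

In the non-Lagrangian model of [6], the conserved tensor is itself the gravitational source. Equation (2.3) still gives $h'=0$, and the scalar has no density, pressure or velocity perturbation in this gauge. With pressureless baryons, (3.1c) gives $\eta=0$, and then (3.1a) and (3.1b) give $\delta_b=\theta_b=0$. For this model, the obstruction found in [7] persists when dust is added.

## 4 Synchronized dynamical time

The spatial components of (2.3) make the flow geodesic, as dark matter requires. The difficulty comes from imposing (2.6) at every point. Its multiplier is the dynamical time $\tau$, so we require $\tau$ to be constant on each surface of constant $\phi$. This is achieved covariantly by

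$$
\boxed{\;\mathcal S_{\rm sync}=\mathcal S+\int W^{\mu\nu}\,\phi_{,\mu}\,\partial_\nu\!\left(\chi^\alpha\phi_{,\alpha}\right)d^4x,\;} \tag{4.1}
$$

where $W^{\mu\nu}$ is an antisymmetric tensor density. The new term contains neither the metric nor a new parameter.

The use of a local multiplier to produce a global variable goes back to unimodular gravity [15]. Dust that appears when a constraint holds only after spatial integration is familiar from projectable Hořava gravity [16].

### 4.1 Equations of motion

Define $Q^\nu=W^{\mu\nu}\phi_{,\mu}/\sqrt{-g}$, which is an arbitrary vector tangent to the surfaces of constant $\phi$. Variation of $W^{\mu\nu}$ and $\chi^\mu$ gives

$$
d\phi\wedge d\lambda=0,\qquad X_{,\mu}=(\Box\phi-2U_\phi-2Q^\nu{}_{;\nu})\,\phi_{,\mu}. \tag{4.2}
$$

The stress tensor (2.4) is unchanged, and the scalar equation again follows from the others.

The second equation in (4.2) still implies (2.5), and the first then gives $\tau=\tau(t)$. By (2.8), the energy flux vanishes and the pressure depends only on $t$. Equations (2.6) and (2.9) become

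$$
\ddot\phi+\tfrac12K\dot\phi+U_\phi=-D_iQ^i,\qquad
\rho=2XP_X-P+2X\dot\tau+D_i(X\chi^i-\lambda Q^i). \tag{4.3}
$$

Let the slices be closed and connected, for example a periodic box, and let $\langle\cdot\rangle$ denote the volume average. A smooth function on such a slice is a divergence if and only if its average vanishes. Thus (4.3) can be solved for $Q^i$ and $\chi^i$ exactly when its averages hold, and these vectors appear nowhere else. The full nonlinear theory is therefore equivalent to (2.5) together with

$$
G_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu}+T^m_{\mu\nu},\qquad p=p(t)=P+X\dot\tau-\tau\dot U, \tag{4.4a}
$$

$$
\ddot\phi+\tfrac12\langle K\rangle\dot\phi+U_\phi=0,\qquad\langle\rho\rangle=2XP_X-P+2X\dot\tau. \tag{4.4b}
$$

The same equivalence holds for slices that are flat FLRW outside a bounded region, with $Q^i$ and $\chi^i$ bounded. By Gauss's theorem, the averages are then replaced by the exterior values.

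For homogeneous fields, (4.4) reduces to the DSC equations. *The two theories have the same homogeneous solutions for all $U$ and $V$.* Locally, however, $K$ and $\rho$ are now free to vary. The dark sector is geodesic dust of density $\rho+p$, together with a vacuum energy $-p(t)$.

For constant potentials and $\dot\tau=1$, we have $p=-V$, and (4.4b) says only that the total dust mass is conserved. This branch is exactly general relativity with a cosmological constant and irrotational dust.

### 4.2 Spherical solution

The data (2.15) now have an evolution. Take the Lemaître–Tolman metric

$$
ds^2=-dt^2+\frac{(Y_{,r})^2}{1-r^2E}\,dr^2+Y^2d\Omega^2,\qquad Y=r\,b(t,r).
$$

It has $G_{tr}=0$, $G^r{}_r=-(2b\ddot b+\dot b^2+E)/b^2$ and $G^\theta{}_\theta=G^r{}_r+(Y/2Y_{,r})\,\partial_rG^r{}_r$. With $\rho$ read off from $G_{tt}$, Eq. (4.4a) reduces to

$$
2b\ddot b+\dot b^2+E(r)=-p(t)\,b^2, \tag{4.5}
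$$

where $p(t)$ is the background pressure. The initial conditions are $b=a$ and $\dot b=\dot a$ at $t_0$.

This is an ordinary differential equation with a smooth parameter $E(r)$. It has a smooth solution with $b>0$ and $Y_{,r}>0$ for a positive time. Wherever $E=0$ we have $b=a(t)$, so the exterior is unperturbed and (4.4b) holds.

### 4.3 Linear perturbations

The gauge $\delta\phi=0$ is still synchronous, but $h'$ is no longer forced to vanish. By (4.4a), the dark sector obeys, for $k\ne0$,

$$
\delta p=0,\qquad\theta=0,\qquad\delta\rho'+3\mathcal H\,\delta\rho+\tfrac12(\rho+p)h'=0. \tag{4.6}
$$

Hence $c_s^2=0$ for all potentials. Equations (3.1) and (4.6), together with the standard matter equations, form a closed system.

With pressureless baryons, the system is solved by successive integrations:

$$
(a\theta_b)'=0,\qquad\eta'=\frac{a^2\rho_b\theta_b}{2k^2},\qquad(a^2\alpha)'=a^2\eta,\qquad\delta_b'=-\theta_b-k^2\alpha+3\eta'.
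$$

The solution depends on $k$ only through fixed powers, so there is no gradient instability. For comoving baryons $\eta$ is constant, and

$$
\Phi=\eta\left(1-\frac Ha\int^ta\,dt_1\right),\qquad
\delta_b=-k^2\eta\int^t\frac{dt_1}{a^3(t_1)}\int^{t_1}a\,dt_2. \tag{4.7}
$$

These are the usual solutions for a fluid with zero sound speed (compare [3, 4]), now evaluated on the DSC backgrounds. During matter domination they give $\Phi=\frac35\eta$ and $\delta_b\propto a$.

## 5 Observational constraints

Inequality (3.7) can be tested within the redshift range fitted in [11], with no assumption about the early universe. For $0\le z\le1$, the measured expansion has $H<140$ km/s/Mpc and decreases with time [17]. The intervals $0<z<0.5$ and $0.5<z<1$ therefore each span more than $10^3$ Mpc of conformal time.

For $k\ge0.1\ {\rm Mpc}^{-1}$, the hyperbolic cosines in (3.7) exceed $5\times10^{24}$, while the ratios of scale factors are at most $1.5$. DSC thus predicts

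$$
|\Phi_k(z=0.5)|\le3\times10^{-25}\,\max\left\{|\Phi_k(z=0)|,\ |\Phi_k(z=1)|\right\}. \tag{5.1}
$$

Weak lensing on these scales and redshifts agrees in amplitude with $\Lambda$CDM [18], which corresponds to potentials of order $10^{-6}$. Equation (5.1) would require potentials above $10^{18}$ at one end of the interval. No weakly perturbed FLRW solution of DSC can therefore describe the observed universe. The same conclusion holds throughout the class (3.8), and (3.5) provides an independent obstruction.

The synchronized theory has neither problem. Every test that uses only $H(z)$ has the same likelihood in the two theories, so the expansion constraints on DSC apply to (4.1) as well. These include the nucleosynthesis constraint derived in the Appendix. Table 1 summarizes the comparison.

| | DSC (2.1) | Synchronized DSC (4.1) |
|---|---|---|
| Homogeneous solutions | those of [8, 11] | the same |
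| Local expansion $K$ | function of $t$ only | varies in space |
| $c_s^2$ | $-1/3$ | $0$ |
| $\delta_b$ in the matter era | no growing mode | $\propto a$ |
| $\Phi$ in the matter era | restricted by (3.7) | constant |
| Spherical evolution of (2.15) | does not exist | given by (4.5) |

*Table 1. The two theories for arbitrary potentials $U$ and $V$.*

## 6 Conclusions

We studied Dynamical Space-time Cosmology beyond the homogeneous approximation, for arbitrary potentials. The vector multiplier forces all comoving volume elements to expand at the same rate. As a result, matter overdensities do not grow, the scalar mode has $c_s^2=-1/3$, and the nonlinear initial value problem fails arbitrarily close to FLRW. The sharp bound (3.7) shows that no tuning of potentials or initial conditions reconciles the linear theory with weak lensing.

The homogeneous cosmology of [8, 11] can nevertheless be kept in full. The action (4.1) reproduces it exactly and describes a dark sector that clusters with zero sound speed.

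The synchronized theory has limitations. Its vacuum energy is a global variable on a preferred foliation, and its dust can form caustics, as in mimetic models. We have established its linear evolution and the nonlinear evolution of the data (2.15), but not nonlinear well-posedness without symmetry. We have also performed no new likelihood analysis. A fit to the CMB spectrum can now be based on (4.6), with the boundary condition found in the Appendix.

## Appendix A. A sum rule from Big Bang Nucleosynthesis (BBN)

This Appendix concerns the homogeneous solutions, so it applies to both theories. As in [11], take $U$ constant and $P=-X-V$, with $a=1$ today. Then $X=C/a^3$, where $C=3H_0^2\Omega_{m0}$. Define $\xi(t)=2a^{3/2}(\dot\tau-1)$, which is the constant $\xi$ of [11] when $V$ is constant. Equation (2.10) gives

$$
\rho=\frac C{a^3}+\rho_e,\qquad\rho_e=V+\frac{\xi C}{a^{9/2}},\qquad p=\tfrac12\rho_e-\tfrac32V.
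$$

Energy conservation becomes $d(a^{9/2}\rho_e)=V\,d(a^{9/2})$. Let $V_0$ and $\xi_0$ be the present values. Let $H_\Lambda$ be the $\Lambda$CDM expansion rate with the same $C$, $V_0$ and radiation density, so that $\rho_e-V_0=3(H^2-H_\Lambda^2)$. Integrating from any earlier scale factor $a_*$, we obtain the exact sum rule

$$
\xi_0-\frac1C\int_{a_*}^1(V-V_0)\,d(a^{9/2})=\frac{3a_*^{9/2}}{C}\left(H^2-H_\Lambda^2\right)\Big|_{a_*}. \tag{A.1}
$$

The BBN criterion used in [11] is $(H-H_\Lambda)^2<0.1H_\Lambda^2$ at $a_*=10^{-9}$. It implies $|H^2-H_\Lambda^2|<0.74H_\Lambda^2$. Radiation dominates $H_\Lambda$ at that time, so the right side of (A.1) is bounded in magnitude by $0.74(\Omega_{r0}/\Omega_{m0})\sqrt{a_*}$. With $\Omega_{r0}/\Omega_{m0}<4\times10^{-4}$ [19], we find for every potential

$$
\left|\,\xi_0-\frac1C\int_{a_*}^1(V-V_0)\,d(a^{9/2})\right|<10^{-8}. \tag{A.2}
$$

**Constant potential.** Here (A.2) is the usual type of bound on a component stiffer than radiation, and it gives $|\xi|<10^{-8}$. The low-redshift fit $\xi=0.183^{+0.143}_{-0.125}$ was regarded in [11] as a late-time approximation. Equation (A.2) states how much the potential must have varied for that value to be allowed.

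**Exponential potential.** For $V=V_0e^{-\beta\phi}$, Ref. [11] imposed $\phi=0$ and $\xi_0=0$ today. Since $\phi$ is monotonic, the integrand in (A.2) has a fixed sign, and the range $\frac12\le a\le1$ gives a lower bound on the magnitude of the integral.

For an expansion history close to the observed one, $V_0\ge2C$ and $X/3H^2\ge1/6$ in this range. The second inequality gives $|d\phi/d\ln a|\ge1$, so $|V-V_0|\ge V_0(1-a^{|\beta|})$. Hence

$$
2\int_{1/2}^1\left(1-a^{|\beta|}\right)d(a^{9/2})<10^{-8}.
$$

The left side increases with $|\beta|$ and is approximately $0.36|\beta|$ for small $\beta$. Therefore $|\beta|<3\times10^{-8}$. The best fit $\beta=-0.593$ thus fails the BBN criterion, contrary to the check reported in [11]. A potential with a slope of order one requires the condition $\xi_0=0$ to be replaced by (A.2).
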